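\documentclass{amsart}
\usepackage{amsmath,amssymb,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\les{\lesssim}
\def\p{\partial}
\def\sn{\slashed{\nabla}}
\def\spi{\slashed{\pi}}
\def\tr{\operatorname{tr}}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\chih{\hat\chi}
\def\chib{\underline\chi}
\def\chibh{\hat{\underline\chi}}
\def\zb{\underline\zeta}
\def\Lb{\underline L}
\def\hot{\widehat\otimes}
\def\H{\mathcal H}
\def\N{\mathcal N}
\def\I{\mathcal I}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\RR{\mathcal R_0}
\def\SS{\mathbb S^2}
\def\ti{\tilde}
\def\ph{\mathrm{ph}}

\begin{document}

\title[Ricci coefficients of time-foliated null cones]{Ricci coefficients of time-foliated null cones in vacuum: a proof by linearization}
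\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Q.~Wang's estimates for the Ricci coefficients of a null cone with time foliation in a vacuum space-time. The structure equations are treated as a perturbation of their linearization on the Minkowski cone, in a Besov space built from a Haar decomposition along the generators. The proof uses neither the Bianchi equations nor elliptic theory on rough surfaces. It also shows that the hypothesis on the curvature flux can be dropped.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $(\mathbf M,\mathbf g)$ be a smooth $(3+1)$-dimensional vacuum space-time with connection $\mathbf D$, and let $t$ be a time function. Its level sets $\Sigma_t$ have metric $g$, connection $\nabla$ and future unit normal $\mathbf T$. The lapse and the second fundamental form are
\[
n=(-\mathbf g(\mathbf Dt,\mathbf Dt))^{-1/2},\qquad k(X,Y)=-\mathbf g(\mathbf D_X\mathbf T,Y).
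\]
Our geometric notation is that of Wang \cite{W}.

\subsection{Main result}

Fix $p\in\Sigma_0$. For $\omega\in\SS\subset T_p\Sigma_0$, let $\Gamma_\omega(s)$ be the null geodesic from $p$ with initial velocity $\mathbf T_p+\omega$, and let $L$ be its velocity. These geodesics sweep out a cone $\H=\bigcup_{0<t<1}S_t$ with $S_t\subset\Sigma_t$. As in \cite{W}, it is part of the setting that $\omega\mapsto\Gamma_\omega\cap\Sigma_t$ is a diffeomorphism of $\SS$ onto $S_t$. Thus $(t,\omega)$ are coordinates on $\H$.

We write $\gamma$, $\sn$, $K$, $r$ and $N$ for the metric, connection, Gauss curvature, area radius and outward unit normal in $\Sigma_t$ of $S_t$, and $\overline f$ for the mean of $f$ over $(S_t,\gamma)$. With $a^{-1}=-\mathbf g(L,\mathbf T)$ and $\Lb=a(\mathbf T-N)$, we have $L=a^{-1}(\mathbf T+N)$ and $\p_t=anL$. In an orthonormal frame $e_1,e_2$ of $S_t$, the Ricci coefficients are given by
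\[
\mathbf D_AL=\chi_{AB}e_B-\zeta_AL,\quad
\mathbf D_A\Lb=\chib_{AB}e_B+\zeta_A\Lb,\quad
\mathbf D_L\Lb=2\zb_Ae_A,\quad \nu=-L(a).
\]
The traceless parts of $\chi,\chib$ are $\chih,\chibh$. Put $\lambda=-\frac13\operatorname{Tr}k$, $\delta=k_{NN}+\lambda$ and $\epsilon_A=k_{AN}$, let $\hat\eta$ be the traceless part of $k_{AB}$, and set
\[
\spi=(\hat\eta,\ \delta,\ \epsilon,\ \lambda,\ \sn\log n,\ \nabla_N\log n).
\]
With $\rho=\frac14\mathbf R(\Lb,L,\Lb,L)$, the mass aspect function is
\begin{equation}\label{mu}
\mu=-\div\zeta-\rho+\tfrac12\chih\cdot\chibh-|\zeta|^2+\tfrac12a(\delta+2\lambda)\tr\chi .
\end{equation}
In \cite{W}, $\mu$ is introduced through $\Lb(\tr\chi)$, and \eqref{mu} is the equivalent expression recorded there among the structure equations.

The norms $L^2(\H)$ and $L^q_tL^2_x$ use the measure $an\,d\mu_\gamma$ on $S_t$, while $L^q_\omega$ uses the round measure $d\omega$. Let
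\[
\N_1(F)=\|\sn_LF\|_{L^2(\H)}+\|\sn F\|_{L^2(\H)}+\|r^{-1}F\|_{L^2(\H)}.
\]
The geometric Littlewood--Paley operators of \cite{KRg} are
\[
\mathbf P_k=\int_0^\infty 4^km(4^ky)\,e^{yr^2\slashed\Delta}\,dy,
\]
where $m$ is a fixed smooth, rapidly decreasing function with vanishing moments. Of the moment conditions we use only $\int m=0$. The associated Besov norms are
\[
\|F\|_{\mathcal P^0}=\sum_{k>0}\|\mathbf P_kF\|_{L^2_tL^2_x}+\|F\|_{L^2_tL^2_x},\qquad
\|F\|_{\mathcal B^0}=\sum_{k>0}\|\mathbf P_kF\|_{L^\infty_tL^2_x}+\|F\|_{L^\infty_tL^2_x}.
\]

\begin{theorem}[{\bf Main Theorem}]\label{main}
Suppose that $C^{-1}<n<C$ on $\H$ and that $\N_1(\spi)\le\RR$, where $\RR$ is sufficiently small in terms of $C$. Let $\iota=\tr\chi-\frac2r$ and $\kappa=\tr\chi-(an)^{-1}\overline{an\tr\chi}$, and let $M$ be either $\sn\tr\chi$ or $\mu$. Then
\begin{gather}
\Big\|\tr\chi-\frac2s\Big\|_{L^\infty(\H)}\les\RR^2,\qquad |a-1|\le\frac12,\label{m1}\\
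\sup_\omega\int_0^1\big(|\chih|^2+|\zeta|^2+|\zb|^2+|\nu|^2\big)\,an\,dt\les\RR^2,\label{m2}\\
\N_1(\chih)+\N_1(\zeta)+\N_1(\iota)+\N_1(\kappa)+\|\iota\|_{L^2_tL^\infty_\omega}+\|\kappa\|_{L^2_tL^\infty_\omega}\les\RR,\label{m3}\\
\|M\|_{\mathcal P^0}+\|M\|_{L^2(\H)}+\|r^{1/2}M\|_{\mathcal B^0}+\Big\|\sup_t r^{3/2}|M|\Big\|_{L^2_\omega}\les\RR.\label{m4}
\end{gather}
\end{theorem}

Implicit constants depend only on $C$ and $m$. These are all the conclusions of \cite[Theorem 1.1]{W}, where the curvature flux through $\H$ is also assumed to be at most $\RR$. We never use the flux. This is less surprising than it may seem: for $X,Y$ tangent to $\H$, the vector $\mathbf R(X,Y)\mathbf T$ is made of tangential derivatives of $\mathbf D\mathbf T$, and in vacuum these vectors determine the components entering the flux.

\subsection{Application}

Wang's theorem supplies the control of null cones in her breakdown criterion \cite{Wb}: a vacuum development with CMC foliation continues as long as $k$ and $\nabla\log n$ are bounded in $L^1_tL^\infty_x$. Theorem \ref{main} can take its place in that argument.

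\subsection{Comparison to earlier proofs}

Null hypersurfaces were first controlled at this regularity by Klainerman and Rodnianski \cite{KR,KRg,KRs}, in the geodesic foliation. Cones with a vertex were treated in \cite{Wc}, and time foliations in \cite{P,W,Sb,Sz}. The scheme of \cite{KR} derives a trace bound for $F$ from a decomposition $\sn F=\sn_LP+E$. In \cite{KR,W} the decomposition is found by inverting the Hodge operators of $(S_t,\gamma)$ in the Bianchi equations and commuting the inverses with $\sn_L$. This requires negative Sobolev bounds for $K$, commutator estimates for the heat flow, and an infinite iteration.

The simplest treatment known to us, and the closest to ours, is that of Shao \cite{S} and Alexakis and Shao \cite{AS}. It reduces the product estimates to Euclidean ones by means of parallel frames. It proves Besov estimates for the rough Hodge operators by a conformal renormalization, and it works with the full system for connection and curvature.

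Here the Hodge operators of $S_t$ are treated as small perturbations of the round ones. What permits this is the norm
\[
\|f\|_{X^i}^2=\sum_j\Big(\sum_k2^{ik}\|T_jP_kf\|_{L^2}\Big)^2,\qquad i=0,1,
\]
written without its weight. The $P_k$ are Littlewood--Paley projections of the \emph{round} sphere, and the $T_j$ are Haar projections along the generators. The space $X^1$ controls the trace norm. Integration along the generators sends $X^1$ and $X^1\cdot X^1$ into an algebra $G^1$, and $G^1$ multiplies $X^0$. The metric is an integral of $\chi$, so it lies in $G^1$, and every nonlinear term is an error term. What remains is a triangular linear system on the round cylinder.

Several ingredients are borrowed. Parallel frames, and the gain of regularity that the Codazzi equation gives their connection form, come from \cite{S}. The passage to a rescaled cylinder and the use of a sum norm for $\sn_LP+E$ follow \cite{AS}. Theorem \ref{trace} is a version of the sharp trace theorem of \cite{KR,KRs}, and comparisons like Lemma \ref{compare} appear in \cite{Wc,S}. The use of \eqref{c5} to estimate $\nu$ is from \cite{W}. The $1$-form $W$ below is a potential for the renormalized mass aspect $K-\div\zeta$ used by Luk and Rodnianski \cite{LR}. Besov norms with the time norm inside the dyadic sum \cite{CL} and spaces of mixed smoothness \cite{ST} are classical. Our contribution is the choice of $X^i$ and $G^i$ and the resulting perturbative argument.

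Apart from textbook analysis, we quote only the null structure equations and the Bochner identities of the round sphere.

\subsection{Organization of the paper}

Section \ref{pre} transfers the structure equations to a fixed cylinder. Sections \ref{lp} and \ref{st} contain the product, transport and trace estimates on that cylinder. The equations are linearized in Section \ref{err}, and Theorem \ref{main} is proved in Section \ref{me}. The Appendix contains a standard kernel bound and the comparison with the geometric Besov norms.

\section{\bf Preliminaries}\label{pre}

\subsection{Structure equations}

The definitions give
\begin{gather}
\zeta=\sn\log a+\epsilon,\qquad \zb=\sn\log n-\epsilon,\qquad \nu=\delta-\lambda-\nabla_N\log n,\label{a1}\\
\chibh=-a^2\chih-2a\hat\eta,\qquad \tr\chib=-a^2\tr\chi+2a(\delta+2\lambda).\label{a2}
\end{gather}
Write $(\xi\hot\xi')_{AB}=\xi_A\xi'_B+\xi_B\xi'_A-(\xi\cdot\xi')\gamma_{AB}$, and similarly $\sn\hot\xi$. We use the following null structure equations \cite{CK}:
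\begin{align}
L\tr\chi&=-\tfrac12(\tr\chi)^2-|\chih|^2,\label{c1}\\
\div\chih-\tfrac12\sn\tr\chi&=\sn_L\zeta+\tr\chi\,\zeta-\chi\cdot\zb,\label{c2}\\
\sn\hot\zb&=\sn_L\chibh+\tfrac12\tr\chi\,\chibh+\tfrac12\tr\chib\,\chih-\zb\hot\zb,\label{c3}\\
2K-2\div\zb&=-L\tr\chib-\tr\chi\tr\chib+2|\zb|^2,\label{c4}\\
\sn\nu&=-\sn_L\sn a-\chi\cdot\sn a-\nu(\zeta+\zb).\label{c5}
\end{align}
Equation \eqref{c2} is the Codazzi equation with the curvature component $\beta$ eliminated by $\sn_L\zeta=-\chi\cdot(\zeta-\zb)-\beta$. Equation \eqref{c4} is the transport equation for $\tr\chib$ with $\rho$ eliminated by the Gauss equation
\begin{equation}\label{gauss}
K=-\tfrac14\tr\chi\tr\chib+\tfrac12\chih\cdot\chibh-\rho.
\end{equation}
Equation \eqref{c5} is the gradient of $\p_ta=-an\nu$.

\subsection{Reduction to a fixed cylinder}

Let $\langle\cdot\rangle$ be the mean with respect to $d\omega$. We replace $t$ by $u=\langle s(t,\cdot)\rangle$ and put $\Omega=an/\langle an\rangle$. Then
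\begin{equation}\label{Om}
\p_u=\Omega L,\qquad\langle\Omega\rangle=1,\qquad\sn\log\Omega=\zeta+\zb .
\end{equation}
The coordinates $(u,\omega)$ and the plane bundle $\{L,\Lb\}^\perp$, with its projected connection, extend smoothly to $u=0$. There the bundle is $T\SS$ with the round connection. Parallel transport along the generators therefore identifies it isometrically with $T\SS$ for every $u$. In this way $S_t$-tangent tensors become $u$-dependent tensors on the round sphere, and $\Omega\sn_L$ becomes $\p_u$.

Let $e_A$ be the parallel frame issuing from a local oriented orthonormal frame $\mathring e_A$ of $\SS$. In the coordinates $(u,\omega)$, write $e_A=u^{-1}U_A{}^B\mathring e_B$. Let $\vartheta=\gamma(\sn e_1,e_2)$ be the connection form of $e_A$, and let $\mathring\vartheta$ be that of $\mathring e_A$. Their difference is independent of the frame. Define $1$-forms $w$ and $W$ by
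\[
{}^*w=\vartheta-\mathring\vartheta,\qquad W=w-\zeta,
\]
where ${}^*w=(w_2,-w_1)$ in the frame $e_A$.

\begin{lemma}\label{Wlem}
We have $d\mu_\gamma=u^2(\det U)^{-1}d\omega$, $K=u^{-2}\det U+\div w$, and
\begin{equation}\label{c6}
\sn_LW+\tfrac12\tr\chi\,W=-\tr\chi\,\zb+\chih\cdot(W+2\zeta).
\end{equation}
\end{lemma}

\begin{proof}
The first formula is clear. The second follows from $d\vartheta=-K\,d\mu_\gamma$, $d\mathring\vartheta=-d\omega$ and $d\,{}^*w=-\div w\,d\mu_\gamma$.

We have $\mathcal L_{\p_u}\gamma=2\Omega\chi$ and $[\p_u,e_A]=-\Omega\chi_{AB}e_B$. The variation formula for the Levi-Civita connection then gives
\[
(\mathcal L_{\p_u}\vartheta)_A=\sn_1(\Omega\chi)_{A2}-\sn_2(\Omega\chi)_{A1}
={}^*\big(\div(\Omega\chi)-\sn(\Omega\tr\chi)\big)_A .
\]
On $1$-forms $\mathcal L_{\p_u}=\Omega(\sn_L+\chi\,\cdot)$, and $\chih$ anticommutes with $*$. Using \eqref{Om},
\[
\sn_Lw+\tfrac12\tr\chi\,w-\chih\cdot w=\div\chih-\tfrac12\sn\tr\chi+\chi\cdot(\zeta+\zb)-\tr\chi(\zeta+\zb).
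\]
By \eqref{c2} the right side equals $\sn_L\zeta+\chi\cdot\zeta-\tr\chi\,\zb$. This is \eqref{c6}.
\end{proof}

\subsection{Notation}\label{not}

\emph{From now on $\chi,\chib,\zeta,\zb,\nu,\spi,w,W$ are multiplied by $u$, and $K,\mu$ by $u^2$, without change of name.} A subscript $\ph$ marks an original, unscaled quantity. We fix the following conventions.
\begin{itemize}
\item $\tau=\log u$, and a prime denotes $\p_\tau$. If $F=uF_\ph$, then $u^2\Omega\sn_LF_\ph=F'-F$.
\item $\nabla$ now denotes $u\sn$, and $\div,\curl$ refer to $\nabla$. The round covariant derivative is $\p$, and $\div_0,\curl_0$ refer to $\p$. Note that $\p$ commutes with $\p_\tau$.
\item A product is a tensor product followed by contractions with the round metric and area form. The identity matrix is $\mathbf 1$.
\item $b=\Omega-1$, $h=\tr\chi-2$, and
\[
\Phi=(U-\mathbf 1,\ a-1,\ b,\ h,\ W),\qquad A=(\chih,\ \zeta,\ \zb,\ \nu).
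\]
\end{itemize}
With these conventions,
\begin{equation}\label{nab}
\nabla F=U\cdot\p F+(W+\zeta)\cdot F,
\end{equation}
where the last term is absent for scalars. The formula for $[\p_u,e_A]$, the definition of $\nu$, \eqref{c1} and \eqref{c6} become
\begin{equation}\label{T}
\begin{aligned}
U'&=(\mathbf 1-\Omega\chi)U,\qquad a'=-\Omega\nu,\qquad
h'=2+h-\Omega\big(\tfrac12(2+h)^2+|\chih|^2\big),\\
W'&=W-\Omega\big((1+\tfrac h2)W+(2+h)\zb-\chih\cdot(W+2\zeta)\big).
\end{aligned}
\end{equation}

We work on a truncated cone $u\le u_*$, that is, on $I\times\SS$ with $I=(-\infty,\tau_*]$. Call a field \emph{admissible} if it is smooth in $(u,\omega)\in[0,u_*]\times\SS$ and vanishes at $u=0$.

The fields $\Phi$, $A$ and $\spi$ are admissible. Indeed, $a$, $\Omega$ and $\spi_\ph$ are smooth, and $a=\Omega=1$ at $u=0$. The differential of $\omega\mapsto\Gamma_\omega(s(u,\omega))$ is $u$ times a smooth bundle map which is the identity at $u=0$, so $U-\mathbf 1$ is admissible. The first equation of \eqref{T} then handles $h$ and $\chih$, and \eqref{a1} handles $\zeta,\zb,\nu$. Finally, $\vartheta-\mathring\vartheta$ is smooth and vanishes at $u=0$, which handles $w$.

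\section{\bf Littlewood--Paley decompositions and product estimates}\label{lp}

This section and the next concern only the round cylinder. Constants depend only on an upper bound for $u_*$.

\subsection{Decomposition on the sphere}

Let $O_1,O_2,O_3$ be the rotation fields of $\SS$, and let $\Lambda=1-\sum\mathcal L_{O_i}^2$ act on tensor fields. Since rotations are isometries, $\Lambda$ commutes with $\p$, with contractions and with permutations of indices. Moreover $\Lambda=\p^*\p+c$, where $c\ge1$ is a parallel endomorphism. Fix $\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
\[
P_0=\phi(\Lambda),\qquad P_k=\phi(4^{-k}\Lambda)-\phi(4^{1-k}\Lambda)\quad(k\ge1).
\]
For $\psi\in C_c^\infty(\mathbb R)$, $i=0,1$ and $k\ge0$, the kernel of $\p^i\psi(4^{-k}\Lambda)$ satisfies the classical bound
\begin{equation}\label{ker}
O\big(2^{(2+i)k}(1+2^k\operatorname{dist}(\omega_1,\omega_2))^{-3}\big),
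\end{equation}
whose proof is recalled in the Appendix. Hence, for tensor fields with values in any Banach space $V$,
\begin{equation}\label{young}
\|\p^i\psi(4^{-k}\Lambda)f\|_{L^q(V)}\les2^{k(i+\frac2p-\frac2q)}\|f\|_{L^p(V)},\qquad1\le p\le q\le\infty .
\end{equation}
Write $f_k=P_kf$. Taking $\psi(x)=1$, and then $\psi(x)=1/x$, on $[\frac14,2]$, we obtain the following, with all norms $V$-valued:
\begin{gather}
\|f_k\|_{L^\infty}+\|\p f_k\|_{L^2}\les2^k\|f_k\|_{L^2}\les\|\p f_k\|_{L^2}+\|f_k\|_{L^2},\label{bern}\\
f_k=\p^*F+F_0\quad\text{with}\quad\|F\|_{L^2}+\|F_0\|_{L^2}\les2^{-k}\|f_k\|_{L^2}.\label{divf}
\end{gather}
Define $\|f\|_{B^i(V)}=\sum_k2^{ik}\|f_k\|_{L^2(V)}$ for $i=0,1$. By \eqref{bern},
\begin{equation}\label{B1}
\|f\|_{L^\infty(V)}+\|\p f\|_{L^2(V)}\les\|f\|_{B^1(V)}\approx\|f\|_{B^0(V)}+\|\p f\|_{B^0(V)}.
\end{equation}

\begin{lemma}\label{prod}
If $\circ:V_1\times V_2\to V_3$ is a bilinear map of norm at most $1$, then
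\[
\|g\circ f\|_{B^0(V_3)}\les\|g\|_{B^1(V_1)}\|f\|_{B^0(V_2)}.
\]
\end{lemma}

\begin{proof}
Normalize $\|g\|_{B^1}=1$, so that $\|g\|_{L^\infty}+\|\p g\|_{L^2}\les1$. It suffices to prove
\[
\|P_k(g\circ f_l)\|_{L^2}\les2^{-|k-l|}\|f_l\|_{L^2}.
\]
For $k\ge l$, \eqref{bern} bounds the left side by
\[
2^{-k}\big(\|\p g\|_{L^2}\|f_l\|_{L^\infty}+\|g\|_{L^\infty}(\|\p f_l\|_{L^2}+\|f_l\|_{L^2})\big)\les2^{l-k}\|f_l\|_{L^2}.
\]
For $k<l$, use \eqref{divf} to write $g\circ f_l=\p^*(g\circ F)+\p g\circ F+g\circ F_0$. Apply \eqref{young} with $p=2$ to the first and last terms, and with $p=1$ to the middle one. This gives the bound $2^k(\|F\|_{L^2}+\|F_0\|_{L^2})\les2^{k-l}\|f_l\|_{L^2}$.
\end{proof}

\subsection{Decomposition along the generators}

For $j\ge0$, tile $I$ from its right endpoint by intervals of length $2^{-j}$, and let $E_j$ average over these intervals. Put $T_0=E_0$ and $T_j=E_j-E_{j-1}$. The $T_j$ are mutually orthogonal projections of $L^2=L^2(I)$ with sum the identity. Let $Z\subset L^2$ be the space with norm
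\[
\|g\|_Z=\|g\|_{L^\infty}+\sup_{j\ge0}2^{j/2}\|T_jg\|_{L^2},
\]
and let $\|g\|_{BV}$ be the sum of $\|g\|_{L^1}$ and the total variation of $g$.

\begin{lemma}\label{haar}
For functions on $I$,
\begin{gather}
\|g\|_{L^2}\les\|g\|_Z,\qquad\|gf\|_Z\les\|g\|_Z\|f\|_Z,\label{h1}\\
\|T_jg\|_{L^2}\les2^{-j}\|g\|_{H^1},\qquad
\|T_jg'\|_{L^2}^2\les4^j\|g\|_{L^2}^2+2^j\|g\|_{L^2}\|g'\|_{L^2},\label{h2}\\
\|g\|_Z^2\les\|g\|_{L^2}\|g\|_{H^1},\qquad\|g\|_Z^2\les\|g\|_{L^\infty}\|g\|_{BV},\label{h3}\\
\|T_j(g\,T_lf)\|_{L^2}\les2^{-|j-l|/2}\|g\|_Z\|T_lf\|_{L^2}.\label{h4}
\end{gather}
\end{lemma}

\begin{proof}
Orthogonality gives $\|g\|_{L^2}\les\|g\|_Z$ and $\|g-E_jg\|_{L^2}\les2^{-j/2}\|g\|_Z$. For $j\ge1$ we have $\|T_j(gf)\|_{L^2}\le\|gf-E_{j-1}g\,E_{j-1}f\|_{L^2}$, and \eqref{h1} follows.

The Poincar\'e inequality on each interval gives the first bound of \eqref{h2}, and also $\|T_jg\|_{L^1}\les2^{-j}\|g\|_{BV}$. Summing over the intervals $J$ of length $2^{-j}$,
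\[
\|T_jg'\|_{L^2}^2\le\|E_jg'\|_{L^2}^2=2^j\sum_J\Big|\int_Jg'\Big|^2\les2^j\sum_J\int_J\big(2^j|g|^2+|g||g'|\big),
\]
which gives the second bound of \eqref{h2}.

Next, $\|T_jg\|_{L^2}^2$ is at most a constant times either $\|g\|_{L^2}\|T_jg\|_{L^2}$ or $\|g\|_{L^\infty}\|T_jg\|_{L^1}$. Together with $\|g\|_{L^\infty}^2\les\|g\|_{L^2}\|g\|_{H^1}$ and $\|g\|_{L^\infty}\le\|g\|_{BV}$, this proves \eqref{h3}.

The case $j=l$ of \eqref{h4} is clear. If $j>l$, then $T_lf$ is constant on the intervals of length $2^{1-j}$, so $T_j(g\,T_lf)=(T_jg)(T_lf)$. Now use $\|T_lf\|_{L^\infty}\le2^{l/2}\|T_lf\|_{L^2}$. The case $j<l$ follows by taking adjoints.
\end{proof}

\subsection{Product and transport estimates}

For an admissible field $f$, put $\ti f=u^{-1/2}f$. All derivatives of $\ti f$ in $(\tau,\omega)$ are $O(e^{\tau/2})$, so the following norms are finite and the dyadic expansions below converge. Regarding $\ti f$ as a field on $\SS$ whose values are functions of $\tau$, define for $i=0,1$
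\begin{gather*}
\|f\|_0=\|\ti f\|_{L^2(I\times\SS)},\qquad\|f\|_H=\|f\|_0+\|f'\|_0+\|\p f\|_0\approx\|\ti f\|_{H^1(I\times\SS)},\\
\|f\|_{G^i}=\|\ti f\|_{B^i(Z)},\qquad\|f\|_{X^i}^2=\sum_j\|T_j\ti f\|_{B^i(L^2)}^2 .
\end{gather*}
By \eqref{B1}, the $G^1$ and $X^1$ norms of $f$ are equivalent to the $G^0$ and $X^0$ norms of $(f,\p f)$. By \eqref{bern} and \eqref{h1},
\begin{equation}\label{emb}
\|\ti f\|_{L^2_\omega L^\infty_\tau}\les\|f\|_{G^0},\qquad
\|\ti f\|_{L^\infty}+\|\ti f\|_{L^2_\tau L^\infty_\omega}\les\|f\|_{G^1}.
\end{equation}
For $c\ge0$ let
\[
\I_cf(\tau)=\int_{-\infty}^\tau e^{c(\sigma-\tau)}f(\sigma)\,d\sigma .
\]
If $f$ is admissible, $\I_cf$ is the unique admissible solution of $y'+cy=f$.

\begin{proposition}\label{calc}
For admissible fields, $i=0,1$ and $c=0,1$,
\begin{gather}
\|f\|_0\le\|f\|_{X^0},\qquad\|f\|_{X^i}\les\|f\|_{G^i},\qquad\|f\|_{G^0}\les\|f\|_H,\label{p1}\\
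\|gf\|_{G^0}\les\|g\|_H\|f\|_H,\label{p2}\\
\|gf\|_{G^i}\les\|g\|_{G^1}\|f\|_{G^i},\qquad\|gf\|_{X^i}\les\|g\|_{G^1}\|f\|_{X^i},\label{p3}\\
\|\I_cf\|_0\les\|f\|_0,\qquad\|\I_cf\|_{G^i}\les\|f\|_{X^i},\label{p4}\\
\|\I_c(gf)\|_{G^i}\les\|g\|_{X^1}\|f\|_{X^i}.\label{p5}
\end{gather}
\end{proposition}

\begin{proof}
We have $\|u^{1/2}\|_Z\les1$ by \eqref{h3}, so multiplication by $u^{1/2}$ is bounded on $B^i(Z)$. In particular $\|g\|_{B^i(Z)}\les\|g\|_{G^i}$. Note that $\widetilde{gf}=g\ti f=u^{1/2}\ti g\ti f$.

\emph{Proof of \eqref{p1} and \eqref{p2}.} The first two bounds follow from orthogonality and Minkowski's inequality. Let $c_k(f)=\|P_k\ti f\|_{H^1(I\times\SS)}$, so that $\sum c_k(f)^2\les\|f\|_H^2$. By \eqref{h3} and \eqref{bern},
\[
\|P_k\ti f\|_{L^2(Z)}\les2^{-k/2}c_k(f),
\]
which gives the third bound. Apply Lemma \ref{prod} to the product in $Z$, with the factor of lower frequency in $B^1$:
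\[
\|P_l\ti g\,P_k\ti f\|_{B^0(Z)}\les2^{-|k-l|/2}c_l(g)c_k(f).
\]
Schur's test gives \eqref{p2}.

\emph{Proof of \eqref{p3}.} The bound in $G^0$ is Lemma \ref{prod} for the product in $Z$. By \eqref{h4}, the map $(g,f)\mapsto T_j(g\,T_lf)$ from $Z\times L^2$ to $L^2$ has norm $\les2^{-|j-l|/2}$. Lemma \ref{prod}, with either factor in $B^1$, gives
\[
\|T_j(g\ti f)\|_{B^0(L^2)}\les\sum_l2^{-|j-l|/2}\|g\|_{B^{1-i}(Z)}\|T_l\ti f\|_{B^i(L^2)},\qquad i=0,1.
\]
Hence $\|gf\|_{X^0}\les\|g\|_{G^{1-i}}\|f\|_{X^i}$ for $i=0,1$. The bounds in $G^1$ and $X^1$ now follow from the Leibniz rule.

\emph{Proof of \eqref{p4}.} We have $\widetilde{\I_cf}=\I\ti f$ with $\I=\I_{c+1/2}$. Both $\I$ and its adjoint map $L^2$ to $H^1$, which gives the first bound. By \eqref{h2}, $\I T_j=(T_j\I^*)^*$ has norm $\les2^{-j}$ on $L^2$. By \eqref{h3} it therefore has norm $\les2^{-j/2}$ from $L^2$ to $Z$. Thus
\[
\|\I\ti f\|_{B^i(Z)}\les\sum_j2^{-j/2}\|T_j\ti f\|_{B^i(L^2)}\les\|f\|_{X^i}.
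\]

\emph{Proof of \eqref{p5}.} We have $\widetilde{\I_c(gf)}=u^{1/2}\I_{c+1}(\ti g\ti f)$. For $g_1,f_1\in L^2(I)$ of norm $1$, consider
\[
y(\tau)=\I_{c+1}(T_jg_1\,T_lf_1)(\tau)=\int_I\theta_\tau\,T_jg_1\,T_lf_1,\qquad
\theta_\tau(\sigma)=e^{(c+1)(\sigma-\tau)}1_{\sigma\le\tau}.
\]
By \eqref{h3}, $\|\theta_\tau\|_Z\les1$ uniformly in $\tau$. So \eqref{h4} gives $\|y\|_{L^\infty}\les2^{-|j-l|/2}$. Also $\|y\|_{BV}\les\|T_jg_1\,T_lf_1\|_{L^1}\le1$. Therefore $\|y\|_Z\les2^{-|j-l|/4}$ by \eqref{h3}. Applying Lemma \ref{prod} to the bilinear map $(g_1,f_1)\mapsto y$, we get
\[
\|\I_{c+1}(\ti g\ti f)\|_{B^0(Z)}\les\sum_{j,l}2^{-|j-l|/4}\|T_j\ti g\|_{B^1(L^2)}\|T_l\ti f\|_{B^0(L^2)}\les\|g\|_{X^1}\|f\|_{X^0}.
\]
The case $i=1$ follows from the Leibniz rule, since $\p$ commutes with $\I_c$.
\end{proof}

\section{\bf Sharp trace theorem}\label{st}

Let $\D$ be one of the following round operators: $\p$ on functions, $(\div_0,\curl_0)$ or $\p\hot$ on $1$-forms, or $\div_0$ on symmetric traceless $2$-tensors. Each commutes with $P_k$ and $T_j$. The Bochner identities \cite[Section 2.2]{CK} give
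\begin{equation}\label{boch}
\|\p f\|_{L^2(\SS)}\les\|\D f\|_{L^2(\SS)}+\|f\|_{L^2(\SS)}.
\end{equation}
For admissible $F$ define
\[
\|F\|_Y=\inf\big\{\|q\|_H+\|g\|_{X^0}:\ F=q'+g,\ \ q,g\text{ admissible}\big\}.
\]
From the definition and \eqref{p1},
\begin{equation}\label{Y}
\|F\|_0\le\|F\|_Y\le\|F\|_{X^0},\qquad\|q\|_Y+\|q'\|_Y\les\|q\|_H .
\end{equation}

\begin{theorem}[Sharp trace theorem]\label{trace}
For admissible $f$ in the domain of $\D$,
\[
\|\ti f\|_{L^\infty_\omega L^2_\tau}\les\|f\|_{X^1}\les\|f\|_H+\|\D f\|_Y .
\]
\end{theorem}

\begin{proof}
For every $\omega$, orthogonality and \eqref{B1} give
\[
\|\ti f(\cdot,\omega)\|_{L^2}^2=\sum_j\|T_j\ti f(\cdot,\omega)\|_{L^2}^2\les\|f\|_{X^1}^2 .
\]
For the second inequality, let $\D f=q'+g$, so that $\D\ti f=(\ti q)'+\frac12\ti q+\ti g$. Write $\|\cdot\|$ for the norm of $L^2(I\times\SS)$, and let $c_k=c_k(f)+c_k(q)$ in the notation of the previous proof.

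If $k\le j$, the first bound of \eqref{h2} gives
\[
2^k\|T_jP_k\ti f\|\les2^{k-j}c_k .
\]
If $k>j$, the second bound of \eqref{h2} and $\|P_k\ti q\|\les2^{-k}c_k$ give $\|T_jP_k(\ti q)'\|\les2^{(j-k)/2}c_k$. Hence, by \eqref{bern} and \eqref{boch},
\[
2^k\|T_jP_k\ti f\|\les2^{(j-k)/2}c_k+\|T_jP_k\ti q\|+\|T_jP_k\ti g\|+\|T_jP_k\ti f\| .
\]
Sum over $k$ and take the $\ell^2$ norm in $j$. Young's inequality yields
\[
\|f\|_{X^1}\les\|(c_k)\|_{\ell^2}+\|q\|_{X^0}+\|g\|_{X^0}+\|f\|_{X^0}\les\|f\|_H+\|q\|_H+\|g\|_{X^0}.\qedhere
\]
\end{proof}

\section{\bf Error estimates}\label{err}

\subsection{Bootstrap assumption}

We return to the cone, under the hypotheses of Theorem \ref{main}.

\begin{assumption}
For a small constant $\Delta_0\ge\RR$, we have on $I\times\SS$
\begin{equation}\tag{BA}
|a-1|\le\tfrac12,\qquad\mathbf N(\tau_*):=\|\Phi\|_{G^1}+\|A\|_{X^1}+\|A\|_H\le\Delta_0 .
\end{equation}
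\end{assumption}

Put $\E=\RR+\Delta_0^2$. Under (BA) we have $du/dt=\langle an\rangle\approx1$ and $u_*\le\frac32C$, so Sections \ref{lp} and \ref{st} apply with uniform constants. By \eqref{emb}, $\|\Phi\|_{L^\infty}\les\Delta_0$. With $v=(\det U)^{-1}$, it follows that
\begin{equation}\label{meas}
\Omega\approx v\approx1,\qquad r=u\langle v\rangle^{1/2}\approx u,\qquad an\,d\mu_\gamma\,dt=u^3\Omega v\,d\omega\,d\tau .
\end{equation}
We write $Q$ for any polynomial in $(\Phi,A)$ whose monomials have degree at least two and contain at most two factors from $A$.

\begin{lemma}\label{errors}
Assume \textup{(BA)}.
\begin{enumerate}
\item[(i)] If $f$ is admissible, then $\N_1(u^{-1}f)\approx\|f\|_H$ on the truncated cone. In particular, $\|\spi\|_H+\|\zb\|_H+\|\nu\|_H\les\RR$.
\item[(ii)] A monomial of degree at least two in $(\Phi,A,\spi)$, with at most two factors from $(A,\spi)$, is $O(\Delta_0^2)$ in $G^0$. Moreover $\|\I_cQ\|_{G^1}\les\Delta_0^2$ for $c=0,1$.
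\item[(iii)] For $i=0,1$, $\|\Omega^i\nabla\Phi-\p\Phi\|_{G^0}+\|\Omega^i\nabla A-\p A\|_{X^0}\les\Delta_0^2$.
\item[(iv)] $\|\chibh+\chih\|_H+\|\nabla a-\zeta\|_H+\|a(\delta+2\lambda)\|_H\les\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{meas}, $\N_1(u^{-1}f)\approx\|f\|_0+\|f'\|_0+\|\nabla f\|_0$. By \eqref{nab}, the bound on $\|\Phi\|_{L^\infty}$, and \eqref{p2} applied to $\zeta\cdot f$, we have $\|\nabla f-\p f\|_0\les\Delta_0\|f\|_H$. For $\zb$ and $\nu$ use \eqref{a1}.

(ii) The first claim follows from \eqref{p1}--\eqref{p3}. By \eqref{p1} and \eqref{p3}, each monomial of $Q$ is either $O(\Delta_0^2)$ in $X^1$ or a product of two fields that are $O(\Delta_0)$ in $X^1$. Apply \eqref{p4} in the first case and \eqref{p5} in the second.

(iii) By \eqref{nab},
\[
\Omega^i\nabla F-\p F=(\Omega^iU-\mathbf 1)\cdot\p F+\Omega^i(W+\zeta)\cdot F,
\]
and $\|\Omega^iU-\mathbf 1\|_{G^1}\les\Delta_0$. Use \eqref{p3} for the first term and (ii) for the second.

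(iv) We have $a'=-\Omega\nu$ and $U\cdot\p a=\nabla a=a(\zeta-\epsilon)$, so $|a'|+|\p a|\les|\nu|+|\zeta|+|\epsilon|$. The Leibniz rule and \eqref{p2} give $\|(a-1)f\|_H\les\Delta_0\|f\|_H$. Apply this to $\chibh+\chih=(1-a^2)\chih-2a\hat\eta$, to $\nabla a-\zeta=(a-1)\zeta-a\epsilon$, and to $a(\delta+2\lambda)$.
\end{proof}

\subsection{The linearized system}

Write $F_1\equiv F_2$ if $\|F_1-F_2\|_Y\les\E$.

\begin{proposition}\label{lin}
Assume \textup{(BA)}. Up to errors that are $O(\Delta_0^2)$ in $G^1$,
\begin{equation}\label{L1}
h=-2\I_1b,\quad U-\mathbf 1=-\I_0\big((b+\tfrac h2)\mathbf 1+\chih\big),\quad a-1=-\I_0\nu,\quad W=-2\I_0\zb .
\end{equation}
Furthermore, for a fixed linear expression $\ell(\Phi)$ with parallel coefficients,
\begin{gather}
\|\p b-\zeta-\zb\|_{G^0}\les\Delta_0^2,\label{L2}\\
\div_0\chih\equiv\tfrac12\p h+\zeta'+\zeta,\label{L3}\\
\p\hot\zb\equiv-\chih'-\chih,\qquad\p\nu\equiv-\zeta',\label{L4}\\
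\div_0\zeta\equiv\div_0(\zb-W)+\ell(\Phi),\qquad\curl_0\zeta\equiv-\curl_0\zb .\label{L5}
\end{gather}
\end{proposition}

\begin{proof}
Since $\Omega=1+b$ and $\chi=(1+\frac h2)\mathbf 1+\chih$, the equations \eqref{T} read
\begin{equation}\label{T2}
\begin{aligned}
h'+h&=-2b+Q,&\qquad U'&=-(b+\tfrac h2)\mathbf 1-\chih+Q,\\
a'&=-\nu+Q,& W'&=-2\zb+Q.
\end{aligned}
\end{equation}
Lemma \ref{errors}(ii) gives \eqref{L1}. By \eqref{Om}, $\nabla b=\Omega(\zeta+\zb)$ and $\curl(\zeta+\zb)=0$. With Lemma \ref{errors}(ii) and (iii), these give \eqref{L2} and the second relation of \eqref{L5}.

Multiply \eqref{c2}--\eqref{c5} by $u^2\Omega$, and use $K=\det U+\div(W+\zeta)$ from Lemma \ref{Wlem}:
\begin{align*}
\Omega(\div\chih-\tfrac12\nabla h)&=\zeta'-\zeta+\Omega(\tr\chi\,\zeta-\chi\cdot\zb),\\
\Omega\nabla\hot\zb&=\chibh'-\chibh+\Omega\big(\tfrac12\tr\chi\,\chibh+\tfrac12\tr\chib\,\chih-\zb\hot\zb\big),\\
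2\Omega\div(\zeta+W-\zb)&=-(\tr\chib)'+\tr\chib+\Omega\big(2|\zb|^2-2\det U-\tr\chi\tr\chib\big),\\
\Omega\nabla\nu&=-(\nabla a)'+(\mathbf 1-\Omega\chi)\cdot\nabla a-\Omega\nu(\zeta+\zb).
\end{align*}
On the left, Lemma \ref{errors}(iii) lets us replace $\Omega\nabla$ by $\p$.

On the right, expand the undifferentiated terms as polynomials in $(\Phi,A,\spi)$, using \eqref{a2} and $\nabla a=a(\zeta-\epsilon)$. Every nonlinear monomial is $\equiv0$ by Lemma \ref{errors}(ii), and $\spi,\zb,\nu\equiv0$ by Lemma \ref{errors}(i). The constant term of $\tr\chib$ is $-2$, so the constants in the third equation add up to $-2-2+4=0$. The undifferentiated terms of the four equations thus reduce, in order, to $\zeta$, to $-\chih$, to a linear expression in $\Phi$, and to $0$.

For the differentiated terms, Lemma \ref{errors}(iv) and \eqref{Y} give $\chibh'\equiv-\chih'$, $(\nabla a)'\equiv\zeta'$ and
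\[
(\tr\chib)'\equiv-\big(a^2(2+h)\big)'=4\nu+h+2b+Q\equiv h+2b,
\]
where we used \eqref{T2}. This proves \eqref{L3}--\eqref{L5}.
\end{proof}

\section{\bf Main estimates}\label{me}

We first show that (BA) implies
\begin{equation}\label{impr}
\mathbf N(\tau_*)\les\E .
\end{equation}
By Lemma \ref{errors}(i), $\zb$ and $\nu$ are already $O(\E)$ in $H$. Recall also that $F\equiv0$ implies $\|F\|_0\les\E$.

\subsection{$L^2$ estimates}

By \eqref{L4}, $\|\chih'+\chih\|_0+\|\zeta'\|_0\les\E$. Since $\chih=\I_1(\chih'+\chih)$ and $\zeta=\I_0\zeta'$, \eqref{p4} gives
\[
\|\chih\|_0+\|\chih'\|_0+\|\zeta\|_0+\|\zeta'\|_0\les\E .
\]
As $\langle b\rangle=0$, \eqref{L2} and the Poincar\'e inequality give $\|b\|_0\les\E$. We now read \eqref{L1} from left to right, and also apply $\p$ to its last relation. This yields
\[
\|\Phi\|_0+\|\p W\|_0\les\E .
\]

\subsection{Estimates for $\N_1(\zeta)$, $\N_1(\chih)$ and $\tr\chi$}

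The right sides of \eqref{L5} are now $O(\E)$ in $\|\cdot\|_0$. So $\|\zeta\|_H\les\E$ by \eqref{boch}.

Then \eqref{L2} and \eqref{p1} give $\|\p b\|_{G^0}\les\E$. By \eqref{bern} and the Poincar\'e inequality for $Z$-valued functions,
\[
\|b\|_{G^0}\les\|\ti b\|_{L^2(Z)}+\|\p\ti b\|_{L^2(Z)}\les\|\p b\|_{G^0}.
\]
Hence $\|b\|_{G^1}\les\E$, and then $\|h\|_{G^1}\les\E$ by \eqref{L1} and \eqref{p4}.

Finally, \eqref{L3} and \eqref{boch} give $\|\chih\|_H\les\E$. Thus $\|A\|_H\les\E$.

\subsection{Trace estimates for $\chih$, $\zb$, $\nu$ and $\zeta$}

By \eqref{Y} we now have $A\equiv0$, $A'\equiv0$ and $\p h\equiv0$. So \eqref{L3} and \eqref{L4} say that
\[
\div_0\chih\equiv0,\qquad\p\hot\zb\equiv0,\qquad\p\nu\equiv0 .
\]
By Theorem \ref{trace}, $\chih$, $\zb$ and $\nu$ are $O(\E)$ in $X^1$. Then \eqref{L1} and \eqref{p4} give $\|\Phi\|_{G^1}\les\E$.

The right sides of \eqref{L5} are therefore $O(\E)$ in $X^0$, and Theorem \ref{trace} gives $\|\zeta\|_{X^1}\les\E$. This proves \eqref{impr}.

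\subsection{Proof of Theorem \ref{main}}\

\emph{The continuity argument.} The quantity $\mathbf N(\tau_*)$ is a sum of norms of $\ti\Phi$ and $\ti A$. These norms are unchanged when the fields and the interval $I$ are translated together. By \eqref{p1} they are dominated by the norm of $H^2(I\times\SS)$. All derivatives of $\ti\Phi$ and $\ti A$ are $O(e^{\tau/2})$, so $\mathbf N$ is continuous in $\tau_*$ and tends to $0$ as $\tau_*\to-\infty$. In particular (BA) holds near the vertex.

Write \eqref{impr} as $\mathbf N\le C_1\E$ with $C_1\ge1$, and take $\Delta_0=4C_1\RR$. If $\RR$ is small, (BA) implies $\mathbf N\le\Delta_0/2$, and by \eqref{emb} also $|a-1|\le\frac14$. Therefore (BA) holds on every truncated cone, with $\Delta_0\approx\RR$. All estimates below are uniform in $\tau_*$, so they pass to $\H$.

\emph{Proof of \eqref{m1} and \eqref{m2}.} The bound on $a$ is part of (BA). Along a generator,
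\[
\int|A_\ph|^2an\,dt=\int\Omega|\ti A|^2d\tau,
\]
so \eqref{m2} follows from Theorem \ref{trace}.

The function $y=\tr\chi_\ph-\frac2s$ is bounded near the vertex, because $uy=2+h-2u/s$ is admissible. By \eqref{c1}, $L(s^2y)=-s^2(\frac12y^2+|\chih_\ph|^2)$. Hence
\[
|y(s)|\le\int_0^s\big(\tfrac12y^2+|\chih_\ph|^2\big)\,ds_1 .
\]
In particular $y\to0$ at the vertex. Since $s\les1$, \eqref{m2} gives $|y(s)|\les\sup_{[0,s]}y^2+\RR^2$. Continuity in $s$ yields $|y|\les\RR^2$.

\emph{Proof of \eqref{m3}.} Lemma \ref{errors}(i) gives the bounds for $\chih$ and $\zeta$. Let $z=(h,b,U-\mathbf 1)$. We claim that
\begin{equation}\label{z}
\|z\|_H+\|\ti z\|_{L^2_\tau L^\infty_\omega}\les\RR .
\end{equation}
Everything except $z'$ is controlled by $\|\Phi\|_{G^1}$, and $h'$ and $U'$ are controlled by \eqref{T2}. For $b'$, differentiate $\p\log\Omega=U^{-1}(\zeta+\zb)$ in $\tau$:
\[
|\p(\Omega'/\Omega)|\les|\zeta'+\zb'|+(|b|+|h|+|\chih|)\,|\zeta+\zb| .
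\]
The right side is $O(\RR)$ in $\|\cdot\|_0$. Since $\Omega'/\Omega$ has mean zero for the measure $\Omega\,d\omega$, the Poincar\'e inequality gives $\|b'\|_0\les\RR$. This proves \eqref{z}.

Now
\[
u\iota=2+h-2\langle v\rangle^{-1/2},\qquad
u\kappa=2+h-\frac{\langle v\Omega(2+h)\rangle}{\Omega\langle v\rangle}.
\]
Each of these is a smooth function $f$ of $z$ and of means of smooth functions of $z$, and it vanishes when $z$ is identically zero. As $z$ is uniformly small,
\[
|f|\les|z|+\langle|z|\rangle,\qquad|f'|\les|z'|+\langle|z'|\rangle,\qquad|\p f|\les|\p z| .
\]
So $f$ satisfies \eqref{z} too. By Lemma \ref{errors}(i) and $dt\approx u\,d\tau$, this is \eqref{m3}.

\emph{Proof of \eqref{m4}.} By \eqref{mu}, \eqref{gauss} and Lemma \ref{Wlem},
\[
\mu=\div W+\det U+\tfrac14\tr\chi\tr\chib-|\zeta|^2+\tfrac12a(\delta+2\lambda)\tr\chi .
\]
After substituting \eqref{a2}, the constant terms cancel. Lemma \ref{errors} then gives
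\[
\|\mu\|_{G^0}+\|\nabla h\|_{G^0}\les\RR .
\]
The unscaled $M$ equals $u^{-3/2}\ti f$ with $f=\mu$ or $f=\nabla h$. By \eqref{meas}, the left side of \eqref{m4} is at most a constant times
\[
\|f\|_0+\|\ti f\|_{L^2_\omega L^\infty_\tau}+\sum_{k>0}\big(\|\mathbf P_k\ti f\|_{L^2_\tau L^2_\omega}+\|\mathbf P_k\ti f\|_{L^\infty_\tau L^2_\omega}\big).
\]
This is $\les\|f\|_{G^0}$ by \eqref{p1}, \eqref{emb} and Lemma \ref{compare} below. The proof of Theorem \ref{main} is complete. \qed

\section{\bf Appendix}

\subsection{Proof of (\ref{ker})}

We follow the method of \cite{CGT}; see also \cite{GM} for bundles over $\SS$. Put $\hbar=2^{-k}$ and write
\[
\psi(\hbar^2\Lambda)=\int g(y)\cos(y\hbar\sqrt\Lambda)\,dy
\]
with $g$ a Schwartz function. Split $g=\sum_{l\ge0}g_l$, where $g_l$ is supported in $|y|\le2^l$ and $\|g_l\|_{W^{8,1}}\les2^{-3l}$. Let $K_l$ be the operator obtained from $g_l$.

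By finite speed of propagation, the kernel of $K_l$ vanishes at distances greater than $2^l\hbar$. With $R=(1+\hbar^2\Lambda)^{-2}$, the operator $R^{-1}K_lR^{-1}$ has norm $\les2^{-3l}$ on $L^2$. The Sobolev inequality gives $\|\p^iR\|_{L^2\to L^\infty}\les\hbar^{-1-i}$, and dually $\|R\|_{L^1\to L^2}\les\hbar^{-1}$. So the kernel of $\p^iK_l$ is $O(2^{-3l}\hbar^{-2-i})$. Summing over the $l$ with $2^l\hbar\ge\operatorname{dist}(\omega_1,\omega_2)$ gives \eqref{ker}. \qed

\subsection{Comparison of Besov norms}

\begin{lemma}\label{compare}
Under \textup{(BA)}, every admissible $f$ satisfies
\[
\sum_{k>0}\|\mathbf P_k\ti f\|_{L^q_\tau L^2_\omega}\les\|f\|_{G^0},\qquad q=2,\infty .
\]
\end{lemma}

\begin{proof}
Fix $\tau$, and let $\|\cdot\|$ and $\|\cdot\|_{H^1}$ be the round norms on $\SS$. By \eqref{emb} and \eqref{p2}, uniformly in $\tau$,
\[
\|U-\mathbf 1\|_{L^\infty}+\|\p U\|+\|W\|_{L^\infty}+\|\zeta\|_{L^4}\les\Delta_0 .
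\]
Hence \eqref{nab} and the embedding $H^1\subset L^4$ give $\|F\|+\|\nabla F\|\approx\|F\|_{H^1}$.

The operator $\mathbf P_k$ is self-adjoint for the measure $v\,d\omega$. It equals $\hat m(-4^{-k}r^2\slashed\Delta)$, where $\hat m$ is the Laplace transform of $m$, and $|\hat m(x)|\les\min(x,x^{-1})$. Since $r\approx u$, the spectral theorem gives
\begin{equation}\label{spec}
\|\mathbf P_kF\|\les2^{-k}\|F\|_{H^1},\qquad\|\mathbf P_kF\|_{H^1}\les2^k\|F\| .
\end{equation}
Write $\ti f=\sum_lv^{-1}g_l$ with $g_l=P_l(v\ti f)$. We claim that
\begin{equation}\label{ao}
\|\mathbf P_k(v^{-1}g_l)\|\les2^{-|k-l|}\|g_l\| .
\end{equation}
For $k\ge l$, this follows from \eqref{spec}, because $\|v^{-1}g_l\|_{H^1}\les2^l\|g_l\|$ by \eqref{bern} and $v^{-1}=\det U$. For $k<l$ and any $F$, \eqref{divf} and \eqref{spec} give
\[
\Big|\int\mathbf P_k(v^{-1}g_l)\cdot F\,v\,d\omega\Big|
=\Big|\int g_l\cdot\mathbf P_kF\,d\omega\Big|
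\les2^{-l}\|g_l\|\,\|\mathbf P_kF\|_{H^1}\les2^{k-l}\|g_l\|\,\|F\| .
\]
This proves \eqref{ao}.

Take the $L^q_\tau$ norm of \eqref{ao} and sum over $k$ and $l$. Since $Z\subset L^2\cap L^\infty$, the result is $\les\|vf\|_{G^0}$. Finally, $vf=f+(1-\det U)vf$ and $\|1-\det U\|_{G^1}\les\Delta_0$. So \eqref{p3} and absorption give $\|vf\|_{G^0}\les\|f\|_{G^0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} Alexakis, S. and Shao, A., {\it On the geometry of null cones to infinity under curvature flux bounds}, Class. Quantum Grav., 31 (2014), 195012; arXiv:1303.1260.

\bibitem{CGT} Cheeger, J., Gromov, M. and Taylor, M., {\it Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom., 17 (1982), 15--53.

\bibitem{CL} Chemin, J.-Y. and Lerner, N., {\it Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations, 121 (1995), 314--328.

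\bibitem{CK} Christodoulou, D. and Klainerman, S., {\it The Global Nonlinear Stability of the Minkowski Space}, Princeton Mathematical Series 41, 1993.

\bibitem{GM} Geller, D. and Marinucci, D., {\it Spin wavelets on the sphere}, arXiv:0811.2935.

\bibitem{KR} Klainerman, S. and Rodnianski, I., {\it Causal geometry of Einstein-vacuum spacetimes with finite curvature flux}, Invent. Math., 159 (2005), 437--529.

\bibitem{KRg} Klainerman, S. and Rodnianski, I., {\it A geometric approach to the Littlewood--Paley theory}, Geom. Funct. Anal., 16 (2006), 126--163.

\bibitem{KRs} Klainerman, S. and Rodnianski, I., {\it Sharp trace theorems for null hypersurfaces on Einstein metrics with finite curvature flux}, Geom. Funct. Anal., 16 (2006), 164--229.

\bibitem{LR} Luk, J. and Rodnianski, I., {\it Nonlinear interaction of impulsive gravitational waves for the vacuum Einstein equations}, Camb. J. Math., 5 (2017), 435--570.

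\bibitem{P} Parlongue, D., {\it An integral breakdown criterion for Einstein vacuum equations in the case of asymptotically flat spacetimes}, arXiv:1004.4309.

\bibitem{ST} Schmeisser, H.-J. and Triebel, H., {\it Topics in Fourier Analysis and Function Spaces}, Wiley, 1987.

\bibitem{Sb} Shao, A., {\it On breakdown criteria for nonvacuum Einstein equations}, arXiv:1008.1605.

\bibitem{S} Shao, A., {\it New tensorial estimates in Besov spaces for time-dependent $(2+1)$-dimensional problems}, J. Hyperbolic Differ. Equ., 11 (2014), 821--908; arXiv:1202.1295.

\bibitem{Sz} Szeftel, J., {\it Parametrix for wave equations on a rough background III: space-time regularity of the phase}, arXiv:1204.1770.

\bibitem{Wc} Wang, Q., {\it On the geometry of null cones in Einstein-vacuum spacetimes}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 26 (2009), 285--328.

\bibitem{Wb} Wang, Q., {\it Improved breakdown criterion for Einstein vacuum equations in CMC gauge}, arXiv:1004.2938.

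\bibitem{W} Wang, Q., {\it On Ricci coefficients of null hypersurfaces with time foliation in Einstein vacuum space-time}, arXiv:1006.5963.

\end{thebibliography}

\end{document}
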